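\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[centering]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[itemize]{leftmargin=*,itemsep=.7ex,label=$\circ$}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathrm H}
\newcommand{\cc}{\mathrm c}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ome}{\omega_\varepsilon}
\newcommand{\Reg}[1]{{#1}_{\mathrm{reg}}}
\newcommand{\Sing}[1]{{#1}_{\mathrm{sg}}}
\DeclareMathOperator{\tr}{tr}
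\DeclareMathOperator{\Ric}{Ric}

\title{A direct proof of the numerical criterion for torus quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claudon, Graf and Guenancia proved that a compact K\"ahler klt space which is smooth in codimension two and has $\cc_1=0$ and $\cc_2\cdot\alpha^{n-2}=0$ for a K\"ahler class $\alpha$ is a finite quotient of a complex torus.
We give a short proof modelled on the smooth case.
Donaldson's heat flow, started at approximately Ricci-flat metrics and run for unit time, yields a flat K\"ahler metric on the regular locus.
The maximum principle then shows that the exponential map of this metric is entire.
Neither stable sheaves nor the structure theory of klt spaces are used.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact K\"ahler $n$-manifold with $\cc_1=0$ and $\cc_2\cdot\alpha^{n-2}=0$ for some K\"ahler class~$\alpha$.
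It is covered by a torus, and the proof has two steps.
The Ricci-flat metric provided by Yau~\cite{Yau78} is flat by the Chern--Weil formula, and compact flat manifolds are described by Bieberbach's theorem.
The purpose of this paper is to carry out the same two steps on a singular space.
This gives a new proof of the main result of Claudon--Graf--Guenancia~\cite[Theorem~A]{CGG22}.

\begin{bigthm}\label{thmA}
For a connected compact complex space $X$ of dimension $n\ge2$ which is klt and smooth in codimension two, each of the following conditions implies the other.
\begin{enumerate}[label=\textup{(A.\arabic*)}]
\item\label{A1} The class $\cc_1(X)\in\HH^2(X,\R)$ vanishes, and
\[ \int_Y \cc_2(Y)\wedge(f^*\alpha)^{n-2}=0 \]
for some K\"ahler class $\alpha$ on $X$ and some resolution $f\colon Y\to X$ that is an isomorphism over $\Reg X$.
\item\label{A2} $X$ is isomorphic to $T/G$, where $T$ is a complex torus and $G$ is a finite group acting on $T$ holomorphically and freely in codimension two.
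\end{enumerate}
\end{bigthm}

\subsection*{Strategy of proof of Theorem~\ref{thmA}}

Singularities create one obstacle for each step.
First, a resolution of $X$ only carries approximately Ricci-flat metrics.
Their Ricci curvature is small in $L^1$, whereas the Chern--Weil formula requires smallness in $L^2$.
Second, the flat metric on $\Reg X$ is incomplete, so that its exponential map is a priori only defined locally.
The next two statements deal with these obstacles.
The integral in~\ref{A1} does not depend on $f$, and we denote it by $\cc_2(X)\cdot\alpha^{n-2}$.

\begin{bigthm}[Existence of a flat metric]\label{thmB}
Let $X$ be as in Theorem~\ref{thmA}, with $\cc_1(X)=0$, and let $\alpha$ be a K\"ahler class.
Then $\cc_2(X)\cdot\alpha^{n-2}\ge0$.
If equality holds, then $\Reg X$ carries a flat K\"ahler metric.
\end{bigthm}

\begin{bigthm}[Uniformization]\label{thmC}
Let $X$ be a connected normal compact complex space of dimension $n\ge2$ such that $\Reg X$ carries a flat K\"ahler metric.
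Then $X\cong T/G$ for a complex torus $T$ and a finite group $G$ acting freely on the preimage of $\Reg X$.
\end{bigthm}

In Theorem~\ref{thmC}, the space need not be klt or K\"ahler, and nothing is assumed about the metric near $\Sing X$.
The proofs go as follows.

\begin{itemize}
\item Keep the approximately Ricci-flat metric on the base, and let the metric on the tangent \emph{bundle} follow Donaldson's flow up to time one.
If $v\ge|\Ric|$, then the single function $w=(1-\Delta)^{-1}v$ controls both the change of metric and the $L^2$ norm of the new mean curvature (Lemma~\ref{smoothing}).
\item The function $w$ has the same small integral as $v$.
Unlike $v$, it obeys a uniform logarithmic bound, by the maximum principle.
So $w$ is small in $L^2$, and the Chern--Weil formula gives Theorem~\ref{thmB}.
\item The size of the $k$-th Taylor coefficient of the exponential map at $y\in\Reg X$ is a plurisubharmonic function of $y$.
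As $\Sing X$ has codimension at least two, the radius of convergence cannot shrink when $y$ approaches $\Sing X$.
So the exponential map extends to a holomorphic map $\C^n\to X$, and Bieberbach's theorem gives Theorem~\ref{thmC}.
\end{itemize}

\subsection*{Relation to earlier and recent work}

For projective $X$ and ample $\alpha$, Theorem~\ref{thmA} goes back to~\cite{SBW94,GKP16}, see also~\cite{LT18}.
K\"ahler threefolds were treated in~\cite{GK20}.
The proof in~\cite{CGG22} reduces to the projective case by means of the singular decomposition theorem~\cite{BGL22}, a Bogomolov--Gieseker inequality and the deformation theory of symplectic varieties.
The assumption in codimension two was lifted in~\cite{CGG24}, with the orbifold second Chern class in place of $\cc_2$.

A second route, already discussed in the introduction of~\cite{CGG22}, goes through the equality case of the Bogomolov--Gieseker inequality on singular spaces.
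It was developed by Chen~\cite{Che22} and, for orbifold Chern classes, by Fu--Ou~\cite{FO25}, Guenancia--P\u aun~\cite{GP26} and Zhang--Zhang--Zhang~\cite{ZZZ26}.
These are the closest predecessors of this paper.
In particular, \cite[\S7]{GP26} gives an analytic proof that avoids the decomposition theorem.
It uses the polystability of the tangent sheaf~\cite{Gue16}, Hermite--Einstein metrics on stable sheaves over singular spaces~\cite{CGN23}, and a Stokes formula for their Chern forms.
It then passes to a suitable quasi-\'etale cover and applies the klt case of the Lipman--Zariski conjecture.
Such covers and the Lipman--Zariski theorem also underlie the known cases of Theorem~\ref{thmC}, where $X$ is klt and K\"ahler, see~\cite[Theorem~D]{CGGN22} and~\cite[Corollary~1.3]{Iwa26}.

Those works prove more than Theorem~\ref{thmA}, but we need none of the results just mentioned, nor the Donaldson--Uhlenbeck--Yau theorem or abundance.
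Besides resolution of singularities and textbook material, the implication \ref{A1}~$\Rightarrow$~\ref{A2} uses only the results stated in Section~\ref{tools}, all of which concern smooth manifolds.

Several techniques are borrowed.
The approximating metrics and the $L^1$ control of their Ricci curvature come from the work of Enoki~\cite{Eno88} and Guenancia~\cite{Gue16} on semistability.
Running the heat flow on a resolution with degenerating metrics, and comparing it with the scalar heat equation, is an idea of Bando--Siu~\cite{BS94}.
Our barrier function is of the kind introduced by Tsuji~\cite{Tsu88} and P\u aun~\cite{Pau08}; see~\cite{Jin25} for a similar use with bundle metrics.
Proposition~\ref{radius} adapts the classical Cartan--Thullen argument.
For removal of singularities of flat metrics on a smooth space by developing maps, compare~\cite{GLX18}.
What appears to be new is the use of $w$ in place of stability, and the extension of the exponential map through the singular set.

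\subsection*{Open problems}

Two questions left unanswered by the method are recorded in Section~\ref{open}.

\section{Chern numbers and classical tools}

Throughout, $n\ge2$.
A klt space is normal with $\Q$-Cartier canonical sheaf, and $\cc_1(X)=-\cc_1(K_X)$.

\subsection{Chern numbers}

The following observation is standard, cf.~\cite[\S5]{GK20}.

\begin{lem}[Localization]\label{local}
Let $X$ be a normal compact complex space of dimension $n$, let $Z\supset\Sing X$ be an analytic subset of codimension at least three, and put $U=X\setminus Z$.
For every $a\in\HH^{2n-4}(X,\R)$ there is a class $a_c\in\HH^{2n-4}_{\mathrm c}(U,\R)$ such that
\[ \int_Y b\wedge f^*a=\int_U b|_U\wedge a_c \]
for all resolutions $f\colon Y\to X$ that are isomorphisms over $\Reg X$ and all $b\in\HH^4(Y,\R)$.
\end{lem}

\begin{proof}
The sequence $\HH^{2n-4}_{\mathrm c}(U)\to\HH^{2n-4}(X)\to\HH^{2n-4}(Z)$ is exact, and the last group vanishes because $\dim_\R Z\le2n-6$.
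Let $a_c$ be a preimage of $a$.
By naturality, $f^*a$ is the extension by zero of $a_c$ from $U\cong f^{-1}(U)$ to $Y$.
\end{proof}

Suppose that $X$ is smooth in codimension two, and take $Z=\Sing X$.
Since $\cc_i(Y)|_U=\cc_i(U)$, the number $\cc_2(X)\cdot\alpha^{n-2}:=\cc_2(Y)\cdot(f^*\alpha)^{n-2}$ is independent of $f$.
For the same reason,
\begin{equation}\label{c1sq}
\cc_1(X)=0\quad\Longrightarrow\quad\cc_1(Y)^2\cdot(f^*\alpha)^{n-2}=0.
\end{equation}

\subsection{Results on smooth manifolds}\label{tools}

Let $(Y,\om)$ be a compact K\"ahler manifold of dimension $n$.
We write $dd^c=i\partial\bar\partial$ and $\Delta_\om=\tr_\om dd^c$.
A hermitian metric $h$ on the holomorphic tangent bundle $T_Y$ has Chern curvature $\Theta_h$ and mean curvature $M_h=\tr_\om i\Theta_h$.
The latter is an $h$-self-adjoint endomorphism, with norm $|M_h|=(\tr M_h^2)^{1/2}$.
If $h$ is the metric defined by $\om$, then $|M_h|=|\Ric\om|_\om$.
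For any $h$, the Chern--Weil formula~\cite[Chapter~IV]{Kob87} reads
\begin{equation}\label{CW}
\int_Y|\Theta_h|^2_{h,\om}\,\om^n=\int_Y|M_h|^2\,\om^n+4\pi^2n(n-1)\,\big(2\cc_2(Y)-\cc_1(Y)^2\big)\cdot[\om]^{n-2}.
\end{equation}
If $\om_Y$ is a second K\"ahler metric, with bisectional curvature at least $-B$, then the Aubin--Yau inequality, in the form given by Siu (see~\cite{Siu87} or~\cite[\S4.1]{BG13}), states that
\begin{equation}\label{AY}
\Delta_\om\log\tr_{\om_Y}\om\ \ge\ -\frac{\tr_{\om_Y}\Ric\om}{\tr_{\om_Y}\om}-B\tr_\om\om_Y.
\end{equation}

\begin{thm}[Monge--Amp\`ere equations]\label{MA}
Let $(Y,\om_Y)$ be a connected compact K\"ahler manifold and $\om_0$ a smooth closed semipositive $(1,1)$-form with $\int_Y\om_0^n>0$.
Let $0<\ep\le1$, and let $F>0$ be a smooth function with $\int_YF\om_Y^n=\int_Y(\om_0+\ep\om_Y)^n$.
Then there is a K\"ahler metric $\om_0+\ep\om_Y+dd^c\varphi$ with volume form $F\om_Y^n$ and $\sup\varphi=0$.
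For any $p>1$, the norm $\|\varphi\|_\infty$ is bounded in terms of $\om_0$, $\om_Y$, $p$ and an upper bound for $\|F\|_{L^p(\om_Y^n)}$, independently of $\ep$.
\end{thm}

Existence is Yau's theorem~\cite{Yau78}.
The bound is the uniform version of Ko\l odziej's estimate~\cite{EGZ08,DP10}, see also~\cite[Theorem~1.1]{DGG23}.

\begin{thm}[Heat flow]\label{flow}
On a compact K\"ahler manifold $(Y,\om)$, the equation $h_t^{-1}\partial_th_t=-M_{h_t}$ has a smooth solution for all $t\ge0$, for any initial hermitian metric on $T_Y$.
It satisfies $(\partial_t-\Delta_\om)\big(|M_{h_t}|^2+c\big)^{1/2}\le0$ for every constant $c>0$.
\end{thm}

See~\cite[\S1]{Don85}, \cite[Chapter~VI]{Kob87} and~\cite{BS94}.
No stability is assumed here.
The equation is usually written with an additional term $\lambda\cdot\mathrm{id}$, which disappears when $h_t$ is multiplied by $e^{-\lambda t}$.

\begin{thm}[{Bieberbach, see~\cite[Theorem~5.4.6]{Rat06}}]\label{bieb}
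A discrete group of isometries of a euclidean space preserves a nonempty affine subspace on which some subgroup of finite index acts as a cocompact lattice of translations.
\end{thm}

\section{The flat metric}\label{sec flat}

This section contains the proof of Theorem~\ref{thmB}.

\subsection{Smoothing the mean curvature}

We first reduce the problem to a scalar linear equation.

\begin{lem}[Smoothing]\label{smoothing}
Let $(Y,\om)$ be a compact K\"ahler manifold and $g$ the associated metric on $T_Y$.
Let $v\ge|\Ric\om|_\om$ be a smooth function, and let $w$ be the solution of $w-\Delta_\om w=v$.
Then $w\ge0$, and there is a hermitian metric $h$ on $T_Y$ with
\[ e^{-3w}g\le h\le e^{3w}g\qquad\text{and}\qquad\int_Y|M_h|^2\,\om^n\le\int_Yw^2\,\om^n. \]
\end{lem}

\begin{proof}
Let $h_t$ be the flow of Theorem~\ref{flow} with $h_0=g$, and put $h=h_1$.
Let $v_t=e^{t\Delta_\om}v\ge0$ be the solution of the heat equation with initial value $v$.
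The maximum principle gives $(|M_{h_t}|^2+c)^{1/2}\le v_t+\sqrt c$ for all $c>0$, so $|M_{h_t}|\le v_t$.
Since $w=\int_0^\infty e^{-t}v_t\,dt$, we have $w\ge0$, and every nonzero tangent vector $\xi$ satisfies
\[ \left|\log\frac{h(\xi,\xi)}{g(\xi,\xi)}\right|\le\int_0^1|M_{h_t}|\,dt\le\int_0^1v_t\,dt\le3w. \]
Finally, expand $v$ in eigenfunctions of $-\Delta_\om$.
As $e^{-\lambda}\le(1+\lambda)^{-1}$ for $\lambda\ge0$, we obtain $\|M_h\|_{L^2}\le\|v_1\|_{L^2}\le\|w\|_{L^2}$.
\end{proof}

\subsection{Approximately Ricci-flat metrics}

\begin{setup}\label{setup}
Let $X$ and $\alpha$ be as in Theorem~\ref{thmB}.
Choose a resolution $f\colon Y\to X$, composed of blow-ups with centres over $\Sing X$, such that $E=f^{-1}(\Sing X)=\bigcup E_i$ is a simple normal crossing divisor.
We identify $Y\setminus E$ with $\Reg X$.
Let $\om_0\in f^*\alpha$ be the pullback of a K\"ahler metric on $X$.

Let $s_i$ be the canonical section of $\mathcal O_Y(E_i)$.
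Some combination of the $E_i$ with negative coefficients is $f$-ample.
So there are numbers $b_i>0$ and hermitian metrics on the $\mathcal O_Y(E_i)$, with $|s_i|\le1$ and curvature forms $\theta_i$, such that $\om_Y:=\om_0-\sum b_i\theta_i$ is K\"ahler.
Put
\[ \rho:=-1+\sum b_i\log|s_i|^2\ \le\ -1. \]
Then $\om_0+dd^c\rho$ is a positive current on $Y$, equal to $\om_Y$ on $Y\setminus E$.
Fix $B>0$ such that $\pm\theta_i\le B\om_Y$ for all $i$ and the bisectional curvature of $\om_Y$ is at least $-B$.
The letter $C$ denotes positive constants that do not depend on the parameter $\ep\in(0,1]$.
\end{setup}

Write $K_Y=f^*K_X+\sum a_iE_i$, where $a_i>-1$ because $X$ is klt.
Since $\cc_1(X)=0$, the $dd^c$-lemma provides a smooth volume form $dV$ with Ricci form $-\sum a_i\theta_i$.
Set $\psi_{i,\ep}=\log(|s_i|^2+\ep)$.
By Theorem~\ref{MA} there are K\"ahler metrics
\begin{equation}\label{eqMA}
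\ome=\om_0+\ep\om_Y+dd^c\varphi_\ep,\qquad\ome^n=c_\ep\,e^{\sum a_i\psi_{i,\ep}}\,dV,\qquad\sup\varphi_\ep=0,
\end{equation}
where $c_\ep$ is a normalizing constant.
We have $e^{\sum a_i\psi_{i,\ep}}\le C\prod_{a_i<0}|s_i|^{2a_i}$, and the right-hand side lies in $L^p$ for some $p>1$.
Hence $c_\ep$ has a positive finite limit as $\ep\to0$, and
\begin{equation}\label{C0}
\|\ome^n/\om_Y^n\|_{L^p(\om_Y^n)}\le C,\qquad-C\le\varphi_\ep\le0.
\end{equation}

By~\eqref{eqMA}, we have $\Ric\ome=-\sum a_i\theta_{i,\ep}$ with $\theta_{i,\ep}:=\theta_i+dd^c\psi_{i,\ep}$.
Put $\chi_{i,\ep}=\ep/(|s_i|^2+\ep)$.
The convexity of $t\mapsto\log(e^t+\ep)$ gives $\theta_{i,\ep}\ge\chi_{i,\ep}\theta_i\ge-B\chi_{i,\ep}\om_Y$.
Therefore
\[ \pm\Ric\ome\ \le\ \eta_\ep:=\sum|a_i|\,\big(\theta_{i,\ep}+2B\chi_{i,\ep}\,\om_Y\big). \]
Evaluating on an $\ome$-orthonormal basis that diagonalizes $\Ric\ome$, we find
\[ |\Ric\ome|_{\ome}\le v_\ep:=\tr_{\ome}\eta_\ep. \]
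Write $\Delta_\ep=\Delta_{\ome}$, and let $w_\ep\ge0$ be the solution of $w_\ep-\Delta_\ep w_\ep=v_\ep$.

\begin{lem}[Integral estimate]\label{L1}
In Setup~\ref{setup}, $\int_Yw_\ep\,\ome^n\to0$ as $\ep\to0$.
\end{lem}

\begin{proof}
We have $\int w_\ep\,\ome^n=\int v_\ep\,\ome^n=n\int\eta_\ep\wedge\ome^{n-1}$.
Since $E_i$ is exceptional,
\[ \int_Y\theta_{i,\ep}\wedge\ome^{n-1}=2\pi\int_{E_i}(\om_0+\ep\om_Y)^{n-1}\longrightarrow0. \]
It remains to treat $\int\chi_{i,\ep}\,\om_Y\wedge\ome^{n-1}$.
The quotient $\chi_{i,\ep}/|\rho|$ tends to zero uniformly.
Indeed, $\chi_{i,\ep}\le\sqrt\ep$ where $|s_i|^2\ge\sqrt\ep$, while $\chi_{i,\ep}\le1$ and $|\rho|\ge\frac12b_i|\log\ep|$ elsewhere.
So it suffices to prove the Chern--Levine--Nirenberg type bound $\int|\rho|\,\om_Y\wedge\ome^{n-1}\le C$.

Put $\gamma=\om_0+\ep\om_Y$ and consider the closed positive form $\Xi=\om_Y\wedge\sum_{k=0}^{n-2}\ome^k\wedge\gamma^{n-2-k}$.
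Then $\om_Y\wedge(\ome^{n-1}-\gamma^{n-1})=dd^c\varphi_\ep\wedge\Xi$.
Integrating by parts and using~\eqref{C0}, we get
\begin{align*}
\int_Y(-\rho)\,\om_Y\wedge(\ome^{n-1}-\gamma^{n-1})&=\int_Y(-\varphi_\ep)\,dd^c\rho\wedge\Xi\\
&\le\int_Y(-\varphi_\ep)\,(\om_0+dd^c\rho)\wedge\Xi\ \le\ C\int_Y\om_0\wedge\Xi.
\end{align*}
The last integral is cohomological, hence bounded.
Also, $\int|\rho|\,\om_Y\wedge\gamma^{n-1}$ is bounded because $\gamma\le C\om_Y$.
\end{proof}

\begin{lem}[Pointwise estimates]\label{pointwise}
In Setup~\ref{setup}, we have
\[ w_\ep\le C|\rho|\qquad\text{and}\qquad u_\ep:=\log\tr_{\om_Y}\ome\le C|\rho|. \]
\end{lem}

\begin{proof}
Both estimates come from the same barrier function on $Y\setminus E$, namely
\[ \Psi_\ep:=\sum|a_i|\psi_{i,\ep}+A(\rho-\varphi_\ep),\qquad A:=3B\sum|a_i|+B+1. \]
It tends to $-\infty$ along $E$, and $-C|\rho|\le\Psi_\ep\le C$ by~\eqref{C0}.
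On $Y\setminus E$ we have
\[ dd^c(\rho-\varphi_\ep)\ge\om_Y-\ome\qquad\text{and}\qquad dd^c\sum|a_i|\psi_{i,\ep}\ge\eta_\ep-3B\sum|a_i|\,\om_Y. \]
Taking traces gives
\begin{equation}\label{barrier}
\Delta_\ep\Psi_\ep\ge v_\ep+(B+1)\tr_{\ome}\om_Y-nA.
\end{equation}

The function $w_\ep+\Psi_\ep$ attains its maximum on $Y\setminus E$.
At a maximum point, \eqref{barrier} gives $0\ge\Delta_\ep(w_\ep+\Psi_\ep)\ge w_\ep-nA$.
So $w_\ep+\Psi_\ep\le C$ everywhere, and the first estimate follows.

Next, $\Ric\ome\le v_\ep\ome$, so~\eqref{AY} yields $\Delta_\ep u_\ep\ge-v_\ep-B\tr_{\ome}\om_Y$.
At a maximum point of $u_\ep+\Psi_\ep$, we deduce from~\eqref{barrier} that $\tr_{\ome}\om_Y\le nA$.
The elementary inequality $\tr_{\om_Y}\ome\le n\,(\ome^n/\om_Y^n)\,(\tr_{\ome}\om_Y)^{n-1}$ and~\eqref{eqMA} then show that at this point
\[ u_\ep+\Psi_\ep\le C+\sum(a_i+|a_i|)\,\psi_{i,\ep}+A(\rho-\varphi_\ep). \]
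The right-hand side is bounded above, since $a_i+|a_i|\ge0$ and $\psi_{i,\ep}\le\log2$.
So $u_\ep+\Psi_\ep\le C$ everywhere, and the second estimate follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

Let $g_\ep$ be the metric on $T_Y$ defined by $\ome$, and let $h_\ep$ be the metric that Lemma~\ref{smoothing} associates with $\ome$ and $v_\ep$.

\medskip\noindent\emph{Step 1: The inequality.}
All powers of $|\rho|$ are integrable with respect to $\om_Y^n$.
By Lemma~\ref{pointwise}, \eqref{C0} and H\"older's inequality, $\int w_\ep^3\,\ome^n$ is therefore bounded.
Hence Lemma~\ref{L1} gives
\[ \int_Y|M_{h_\ep}|^2\,\ome^n\le\int_Yw_\ep^2\,\ome^n\le\Big(\int_Yw_\ep\,\ome^n\Big)^{1/2}\Big(\int_Yw_\ep^3\,\ome^n\Big)^{1/2}\longrightarrow0. \]
Since $[\ome]\to f^*\alpha$, it follows from~\eqref{CW} and~\eqref{c1sq} that
\begin{equation}\label{energy}
\lim_{\ep\to0}\int_Y|\Theta_{h_\ep}|^2_{h_\ep,\ome}\,\ome^n=8\pi^2n(n-1)\;\cc_2(X)\cdot\alpha^{n-2}.
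\end{equation}
In particular $\cc_2(X)\cdot\alpha^{n-2}\ge0$.
From now on we assume that this number is zero.

\medskip\noindent\emph{Step 2: Local bounds.}
Consider a coordinate ball that is relatively compact in a chart of $Y\setminus E$.
Constants may now depend on this ball.
By Lemma~\ref{pointwise}, $\ome$ is uniformly bounded above there, and by~\eqref{eqMA} its determinant is bounded below.
So $g_\ep$ is uniformly equivalent to the euclidean metric.
The function $w_\ep$ is uniformly bounded on the ball too.
Thus $h_\ep$ is also uniformly equivalent to the euclidean metric, and $|h_\ep-g_\ep|\le Cw_\ep$.
By Lemma~\ref{L1} and~\eqref{energy}, on the ball we have
\begin{equation}\label{conv}
h_\ep-g_\ep\to0\ \text{ in }L^1,\qquad\Theta_{h_\ep}\to0\ \text{ in }L^2.
\end{equation}
Let $H_\ep$ be the matrix of $h_\ep$, so that $\Theta_{h_\ep}=\bar\partial(H_\ep^{-1}\partial H_\ep)$.
Expanding this formula and taking the trace gives
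\[ \sum_k\partial_k\partial_{\bar k}\tr H_\ep\ \ge\ \sum_k\tr\big((\partial_kH_\ep)^*H_\ep^{-1}\,\partial_kH_\ep\big)-C|\Theta_{h_\ep}|\ \ge\ C^{-1}|dH_\ep|^2-C|\Theta_{h_\ep}|. \]
Integrate against a cut-off function and move both derivatives on the left onto it.
As $\tr H_\ep$ is bounded, we see that $H_\ep$ is bounded in $W^{1,2}_{\mathrm{loc}}$.

\medskip\noindent\emph{Step 3: The limit.}
By Rellich's theorem and a diagonal argument, along some sequence $\ep\to0$ the $h_\ep$ converge on $Y\setminus E$, almost everywhere and weakly in $W^{1,2}_{\mathrm{loc}}$, to a measurable hermitian metric $h$.
In a ball as above, its matrix $H$ and the inverse $H^{-1}$ are bounded, and $H_\ep^{-1}\to H^{-1}$ strongly in $L^2$.
Hence $H_\ep^{-1}\partial H_\ep$ converges to $\sigma:=H^{-1}\partial H$ in the sense of distributions.
By~\eqref{conv} we have $\bar\partial\sigma=0$, so $\sigma$ is a matrix of holomorphic $1$-forms.
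The equation $dH=H\sigma+\sigma^*H$ shows inductively that $H\in W^{k,2}_{\mathrm{loc}}$ for all $k$.
So $h$ is smooth, and $\Theta_h=\bar\partial\sigma=0$.

Finally, by~\eqref{conv} the $(1,1)$-form of $h$ is the $L^1_{\mathrm{loc}}$ limit of the closed forms $\ome$, so it is closed.
Thus $h$ is a flat K\"ahler metric on $Y\setminus E=\Reg X$. \qed

\section{Uniformization of flat normal spaces}\label{sec unif}

We now prove Theorem~\ref{thmC}.
This section is independent of the previous one.

\begin{setup}\label{setup flat}
Let $X$ be a connected normal compact complex space of dimension $n$, and let $\om$ be a flat K\"ahler metric on $\Reg X$.
We write $\BB(a,r)\subset\C^n$ for the open ball of centre $a$ and radius $r$.
\end{setup}

\begin{defi}[Flat parametrizations]
A holomorphic map $p\colon\Omega\to X$, defined on a connected open set $\Omega\subset\C^n$, is a \emph{flat parametrization} if $\Omega^\circ:=p^{-1}(\Reg X)$ is nonempty and $p^*\om$ is the euclidean metric on $\Omega^\circ$.
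\end{defi}

The set $\Omega^\circ$ is the complement of a proper analytic subset, so it is dense and connected.
On it, $p$ is a local biholomorphism.
As $\om$ is flat and K\"ahler, every $y\in\Reg X$ is the image of $0$ under a germ of flat parametrization, namely the exponential map at $y$.
This germ is unique up to the action of $\mathrm U(n)$.
In particular, $\om$ is real analytic.
It follows that any holomorphic extension of a flat parametrization to a larger connected open set is again a flat parametrization.

\subsection{Extending the exponential map}

\begin{lem}[Maximum principle]\label{max}
Let $U\subset X$ be open and $x\in U$.
There are a neighbourhood $V\subset U$ of $x$ and a compact set $K\subset\Reg U$ such that
\[ \sup_{\Reg V}u\le\max_Ku \]
for every continuous plurisubharmonic function $u$ on $\Reg U$.
\end{lem}

\begin{proof}
After shrinking $U$, there is a finite open holomorphic map $\pi$ from $U$ onto a neighbourhood of $0=\pi(x)$ in $\C^n$.
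By normality, the analytic set $S=\pi(\Sing U)$ has dimension at most $n-2$.
Choose linear coordinates $(z',z_n)$ such that the germ of the $z_n$-axis at $0$ is not contained in $S$.
Then there is a small polydisc $P\times D\subset\C^{n-1}\times\C$ around $0$ such that $\overline P\times\partial D$ misses $S$.
Put $V=\pi^{-1}(P\times D)$ and $K=\pi^{-1}(\overline P\times\partial D)$.

The projection of $S$ to $\C^{n-1}$ has measure zero.
For $z'\in P$ outside this projection, $\pi^{-1}(\{z'\}\times D)$ is an analytic curve which is finite over $D$, is relatively compact in $\Reg U$, and has its boundary in $K$.
So $u\le\max_Ku$ on this curve.
Since $\pi$ is open, the union of these curves is dense in $V$, and we conclude by continuity.
\end{proof}

\begin{prop}[Uniform radius of convergence]\label{radius}
In Setup~\ref{setup flat}, there is $r>0$ such that every germ of flat parametrization at a point $a\in\C^n$, mapping $a$ into $\Reg X$, extends to a holomorphic map $\BB(a,r)\to X$.
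\end{prop}

\begin{proof}
We may take $a=0$.
By compactness of $X$, it suffices to find $r$ for the germs that map $0$ into some neighbourhood of a given point $x\in X$.
Realize a neighbourhood $U$ of $x$ as a closed analytic subspace of the unit ball of $\C^N$, with $x$ at the origin.
For $y\in\Reg U$, choose a germ of flat parametrization $p$ with $p(0)=y$, expand it into $\C^N$-valued homogeneous polynomials,
\begin{equation}\label{taylor}
p(z)=y+\sum_{k\ge1}P_k(z),
\end{equation}
and set $u_k(y)=\max_{|\xi|=1}|P_k(\xi)|$.
This number does not depend on $p$, which is unique up to $\mathrm U(n)$.
Since translates of $p$ are flat parametrizations, for $z$ near $0$ we have
\[ u_k(p(z))=\frac1{k!}\max_{|\xi|=1}\big|\partial_\xi^kp(z)\big|, \]
where $\partial_\xi$ is the holomorphic derivative in the direction $\xi$.
This formula shows that $u_k$ is continuous and plurisubharmonic on $\Reg U$.
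Combined with Cauchy's inequalities, it also shows that the functions $u_k^{1/k}$ are locally bounded on $\Reg U$, uniformly in $k$.

Take $V$ and $K$ as in Lemma~\ref{max}, and shrink $V$ so that $|y|<\frac12$ on $V$.
There is $R>0$ such that $u_k\le R^k$ on $K$ for all $k\ge1$.
By the lemma, the same bounds hold on $\Reg V$.
Put $r=1/(3R)$.
For $y\in\Reg V$, the series~\eqref{taylor} converges on $\BB(0,r)$, and its sum has norm less than $\frac12+\sum_{k\ge1}3^{-k}=1$.
The preimage of $U$ under this sum is an analytic subset of $\BB(0,r)$ containing a neighbourhood of $0$.
So it is the whole ball.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

Let $\mathrm E(n)=\C^n\rtimes\mathrm U(n)$ be the group of holomorphic isometries of $\C^n$.

\medskip\noindent\emph{Step 1: The exponential map is entire.}
Let $p$ be a flat parametrization on a ball $\Omega=\BB(0,s)$.
For each $a\in\Omega^\circ$, Proposition~\ref{radius} extends the germ of $p$ at $a$ to a map $p_a\colon\BB(a,r)\to X$.
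By the identity theorem, $p_a=p$ on the convex set $\BB(a,r)\cap\Omega$.
If $\BB(a,r)\cap\BB(b,r)$ is nonempty, then it is convex and contains the point $\frac12(a+b)\in\Omega$, so $p_a=p_b$ on it.
As $\Omega^\circ$ is dense in $\Omega$, the maps $p_a$ glue to an extension of $p$ to $\BB(0,s+r)$.
By iteration, $p$ extends to a flat parametrization $\C^n\to X$.

\medskip\noindent\emph{Step 2: The group.}
Let $p,q\colon\C^n\to X$ be flat parametrizations with $p(a)=q(b)\in\Reg X$.
By local uniqueness and the identity theorem, there is exactly one $\gamma\in\mathrm E(n)$ with $\gamma(b)=a$ and $q=p\circ\gamma$.
This has two consequences.

First, the open sets $p(\C^n)\cap\Reg X$ are pairwise equal or disjoint.
By Step~1 they cover the connected manifold $\Reg X$, so each of them is all of $\Reg X$.
Second, if we fix $p$ and put
\[ \Gamma=\{\gamma\in\mathrm E(n)\mid p\circ\gamma=p\}, \]
then $\Gamma$ acts simply transitively on every fibre of $p$ over $\Reg X$.
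These fibres are discrete, so $\Gamma$ is a discrete subgroup of $\mathrm E(n)$.

\medskip\noindent\emph{Step 3: The torus.}
Let $L\subset\C^n$ be the $\Gamma$-invariant real affine subspace given by Theorem~\ref{bieb}.
The distance to $L$ is a convex $\Gamma$-invariant function.
By Step~2, it descends to a continuous plurisubharmonic function on $\Reg X$.
This function is bounded, by Lemma~\ref{max} and the compactness of $X$.
Since $p^{-1}(\Reg X)$ is dense in $\C^n$, this forces $L=\C^n$.
So the translations in $\Gamma$ form a cocompact lattice $\Lambda$, which is normal of finite index.
Put $T=\C^n/\Lambda$ and $G=\Gamma/\Lambda$.
Then $p$ induces a $G$-invariant holomorphic map $\tau\colon T\to X$.
It is surjective because its image is compact and contains $\Reg X$.
The group $G$ acts simply transitively on its fibres over $\Reg X$.

\medskip\noindent\emph{Step 4: Finiteness.}
We finish with the usual rigidity argument.
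Let $F$ be a connected component of a fibre of $\tau$, and let $W$ be a Stein neighbourhood of the point $\tau(F)$.
For $t\in T$ close to $0$, the compact connected analytic set $F+t$ is mapped into $W$, hence to a point.
We may choose $t$ such that $F+t$ meets the dense set $\tau^{-1}(\Reg X)$.
Then $F+t$ lies in a finite fibre, so $F$ is a point.
Therefore $T/G\to X$ is finite.
It is an isomorphism over $\Reg X$ and $X$ is normal, so it is an isomorphism. \qed

\section{Characterization of torus quotients}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume~\ref{A1}.
By Lemma~\ref{local}, the choice of resolution is irrelevant and $\cc_2(X)\cdot\alpha^{n-2}=0$.
Theorem~\ref{thmB} provides a flat K\"ahler metric on $\Reg X$.
By Theorem~\ref{thmC} we have $X\cong T/G$, where $G$ acts freely outside the preimage of $\Sing X$.
That preimage has codimension at least three, since the quotient map is finite.
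This is~\ref{A2}.

Conversely, assume~\ref{A2}.
Let $Z\subset X$ be the image of the set of points with nontrivial stabilizer, and put $U=X\setminus Z$.
Then $Z$ contains $\Sing X$ and has codimension at least three.
The $|G|$-th tensor power of a holomorphic volume form on $T$ is $G$-invariant.
It trivializes $|G|\,K_X$ on $U$, hence on $X$ by normality, so $\cc_1(X)=0$.
The quotient of a compact K\"ahler manifold by a finite group is a K\"ahler space~\cite[Chapter~IV, Corollary~1.2]{Var89}, so $X$ has a K\"ahler class $\alpha$.
Since $G$ acts by affine maps, averaging produces a $G$-invariant flat metric on $T$.
This metric descends to $U$, so $\cc_2(U)=0$ in $\HH^4(U,\R)$.
By Lemma~\ref{local}, the integral in~\ref{A1} vanishes.
\end{proof}

\section{Open questions}\label{open}

\subsection{Quotient singularities in codimension two}

We have not reproved the extension of Theorem~\ref{thmA} to orbifold Chern classes~\cite{CGG24,GP26}.
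Theorem~\ref{thmC} applies in that setting as it stands.
In Section~\ref{sec flat}, smoothness in codimension two serves only to identify the limit in~\eqref{energy}.
It is natural to ask whether that section can be carried out on an orbifold modification of $X$, of the kind used in~\cite{FO25}, instead of a resolution.

\subsection{Loss of energy}

Suppose that $\cc_2(X)\cdot\alpha^{n-2}>0$.
Our argument does not decide whether part of the energy in~\eqref{energy} concentrates along $E$.
Is the right-hand side of~\eqref{energy} always equal to $\int_{\Reg X}|\Theta_\om|^2\,\om^n$, where $\om\in\alpha$ is the singular Ricci-flat metric of~\cite{EGZ09}?

\end{document}
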